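# A short proof that fan-planar drawings can be made simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klemz, Knorr, Reddy and Schröder proved that every fan-planar drawing can be redrawn as a simple fan-planar drawing of the same graph without additional crossings. We give a short, self-contained proof. A single detour handles both multiple crossings and crossings of adjacent edges, and the argument needs only one Jordan curve.

## 1. The theorem and previous work

Graphs are finite and have no loops or parallel edges. In a *drawing*, vertices are distinct points of the plane, and edges are simple arcs containing no vertex other than their endpoints. Two edges have finitely many common points, each a common endpoint or a proper crossing. No three edges cross at one point. A drawing is *simple* if any two edges have at most one common point, endpoints included.

A drawing is *fan-planar* if every crossed edge $e$ has a *special vertex* $s(e)$ such that:

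- every edge crossing $e$ is incident to $s(e)$;
- when these edges are directed away from $s(e)$, they cross $e$ in the same direction at all their crossings with $e$.

This notion is due to Kaufmann and Ueckerdt [4] and is now also called *weak* fan-planarity [3]. They asked whether non-simple fan-planar drawings can have more edges than simple ones. The following theorem shows that they cannot.

**Theorem** (Klemz, Knorr, Reddy and Schröder [5]). *Every fan-planar drawing can be redrawn as a simple fan-planar drawing of the same graph without introducing additional crossings.*

The theorem transfers results from simple to arbitrary fan-planar drawings. Examples are the bound of $5n-10$ edges on $n\ge3$ vertices [1, 3] and the NP-hardness of recognition [2].

The proof in [5] has four lemmas and ten auxiliary propositions. It first removes crossings on edges incident to their own special vertex, and multiple crossings. For the remaining crossings of adjacent edges, it builds an alternating sequence of edges by an induction with six invariants. The theorem also appears in the journal version [6], which gives a quadratic-time algorithm, and in Reddy's thesis [7]. I know of no proof outside these sources. Comparisons and lemma numbers here refer to [5].

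**What is new.** The contribution of this note is the proof, which rests on three observations.

1. A common endpoint can be treated like a second crossing, so one detour serves for both kinds of non-simplicity.
2. An edge may be moved onto its detour even if this temporarily creates crossings, provided that these can then be cleared by rerouting other edges. This eliminates the alternating sequence and its invariants.
3. In the remaining case, a piece of the detour and a piece of the old edge form a Jordan curve. Crossings with this curve alternate in direction, which controls both the number of crossings and fan-planarity.

Some ingredients come from [5]. The elementary move in our Lemma 1 is that of [5, Lemma 1]. Routing along a neighbouring edge of a fan, and comparing crossings by means of a closed curve, appear in [5, Lemmas 2 and 3]. No result of [5] is assumed.

## 2. Two ways to redraw

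As usual, we may take all arcs to be polygonal. To run *alongside* an arc is to follow a sufficiently close parallel copy of it. We write $g[u,v]$ for the part of an arc $g$ between $u$ and $v$.

Let $\Gamma$ and $\Gamma'$ be drawings of the same graph with the same vertex positions. Write $\Gamma'\preceq\Gamma$ if, for any two edges $h,g$ and any choice of their directions, $h$ crosses $g$ from left to right at most as often in $\Gamma'$ as in $\Gamma$. Reversing $h$ gives the same bound for crossings from right to left.

This relation is transitive. If $\Gamma'\preceq\Gamma$ and $\Gamma$ is fan-planar, then $\Gamma'$ is fan-planar with the same special vertices.

Call $\Gamma$ *reduced* if no drawing $\Gamma'\preceq\Gamma$ has fewer crossings.

**Lemma 1 (clearing).** *Let $g$ be an edge of a reduced drawing, and let $A$ be an endpoint of $g$. Suppose that $g$ can be drawn as an arc $P$, possibly its present arc, such that every other edge crossing $P$ is incident to $A$. Then $g$ has no crossings in the given drawing.*

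*Proof.* Draw $g$ as $P$. If $P$ is crossed, let $c$ be its crossing nearest to $A$ along $P$. Let $h$ be the edge crossing there, directed away from $A$. Replace the part of $h$ from $A$ to just after $c$ by an arc alongside $P[A,c]$, on the side to which $h$ continues.

No edge, not even $h$, crosses $P$ between $A$ and $c$. Hence $h$ remains a simple arc, the crossing $c$ disappears, and no crossing is created. Repeat until $P$ has no crossings.

Now $g$ is uncrossed, and every remaining crossing is an unchanged crossing of the given drawing. Since that drawing is reduced, none of its crossings has been lost. So $g$ was uncrossed to begin with. ∎

A directed Jordan curve separates the plane into two open regions, one on its left and one on its right.

**Lemma 2 (exchange).** *Let $g$ be a directed edge of a drawing $\Gamma$, and let $u$ precede $v$ on $g$. Let a drawing $\Gamma'$ arise by replacing $g[u,v]$ with an arc $Q$, directed from $u$ to $v$, that meets $g$ only in $u$ and $v$. Let $C$ be the Jordan curve that follows $g$ from $u$ to $v$ and returns along $Q$.*

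*Suppose that a vertex $A$ lies on the left of $C$. Suppose also that every edge crossing $Q$ is incident to $A$ and, directed away from $A$, crosses $Q$ only from left to right. Then $\Gamma'\preceq\Gamma$.*

*Proof.* Only the edges $h$ that cross $Q$ need to be checked. Follow $h$ from $A$. It starts on the left of $C$, and its crossings with $C$ alternate in direction.

Since $C$ traverses $Q$ backwards, each crossing of $h$ with $Q$ takes $h$ from the right of $C$ to the left. Assign to it the preceding crossing of $h$ with $C$. That crossing goes from left to right, so it is not on $Q$. It is therefore a left-to-right crossing with $g[u,v]$.

This assigns to the new crossings of $h$ with $g$ distinct deleted crossings of the same direction. ∎

## 3. Proof of the theorem

We show that **every reduced fan-planar drawing is simple.** This suffices: given a fan-planar drawing $\Gamma$, choose $\Gamma'\preceq\Gamma$ with the fewest crossings. Then $\Gamma'$ is reduced and fan-planar, hence simple. Moreover, no vertex has moved and no pair of edges crosses more often than before.

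Suppose that two edges $e$ and $f$ of a reduced fan-planar drawing have at least two common points. They cross, because there are no parallel edges. Put $B=s(e)$. Then $B$ is not an endpoint of $e$, since otherwise Lemma 1 with $P=e$ would show that $e$ is uncrossed.

### Choosing two points on $e$

Direct the edges at $B$ away from $B$. They include every edge crossing $e$, and in particular $f$. Call a point of $e$, possibly an endpoint, *late* if an edge at $B$ reaches it after having already crossed $e$.

The first point at which $f$ meets $e$ is a crossing and is not late. The second is late. Walk along $e$ from the first towards the second. Let $y$ be the first late point of this walk, and let $z$ be the last crossing before $y$, possibly the starting point. Then:

- $e$ has no crossing strictly between $z$ and $y$;
- the edge $p$ that crosses $e$ at $z$ starts at $B$ and meets $e$ for the first time at $z$;
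- an edge $g$ starting at $B$ crosses $e$ at some point $x$ and later reaches $y$.

We allow $p=g$, and we allow $p$ and $g$ to cross.

Put $A=s(p)$. Since $e$ crosses $p$, the vertex $A$ is an endpoint of $e$. In particular, $A\ne B$. Direct $e$ away from $A$. After reflecting the drawing if necessary, $e$ crosses $p$ from left to right at $z$. Fan-planarity at $e$ and at $p$, respectively, gives:

**(a)** The edge $e$ crosses $g$ only from left to right.

**(b)** Every edge crossing $p$ is incident to $A$ and, directed away from $A$, crosses $p$ only from left to right.

### The detour

The union $p[B,z]\cup e[z,y]$ is a simple arc with a corner at $z$. Let $P$ start at $B$ and run alongside this arc, on the inner side of the corner. If $y$ is a vertex, let $P$ end at $y'=y$. If $y$ is a crossing, let $P$ end at the point $y'$ where it reaches $g$ next to $y$.

```
               p                   g
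               ^                   ^
               | z                 | y
   A ----------+-------------------+------> e
               |  . . . . . . . . .| y'
               |  .       P        |
   from A -----+--.-->             |
               |  .                |
               | .           from B, after
               B            crossing e at x
```

*The detour $P$ (dotted). The point $y$ may lie on either side of $z$ and may be an endpoint of $e$.*

The arc $P$ does not cross $e$, because $p$ first meets $e$ at $z$. Alongside $e[z,y]$ it crosses nothing, so all its crossings are copies of crossings on $p$. Thus **(b) also holds with $P$ in place of $p$.**

### Case 1: $y=A$

Here $g$ joins $B$ to $A$, and so does $P$. By (b), every edge crossing $P$ is incident to $A$. Lemma 1 shows that $g$ is uncrossed. But $g$ crosses $e$ at $x$, a contradiction.

### Case 2: $y\ne A$

The only vertices on $P$ are $B$ and possibly $y$, so $A\notin P$.

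List the common points of $P$ and $g$ in their order along $P$. None of them is $x$. The first, $B$, precedes $x$ on $g$, and the last, $y'$, follows $x$ on $g$. Hence the list has consecutive points $u,v$ such that $u$ precedes $x$ and $v$ follows $x$ on $g$.

The arc $Q=P[u,v]$ meets $g$ only in $u$ and $v$. Let $C$ be the Jordan curve that follows $g$ from $u$ to $v$ and returns along $Q$. Any vertex on $C$ is $u$ or $v$ and so lies on $P$. Therefore $A\notin C$.

The edge $e$ crosses $C$ at $x$. It does not cross $Q$, so by (a) all its crossings with $C$ go from left to right. Its starting point $A$ therefore lies on the left of $C$.

By (b) and Lemma 2, replacing $g[u,v]$ with $Q$ gives a drawing that is $\preceq$ the given one. The edges $e$ and $g$ lose the crossing $x$ and gain none, so the new drawing has fewer crossings. This contradicts the assumption that the given drawing is reduced. ∎

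**Remark.** The proof is constructive. Applied to any non-simple fan-planar drawing, the redrawing in Lemma 1 or Lemma 2 produces a fan-planar drawing with fewer crossings. Suppose that the input is given as an embedded planarization of size $N$. The edges and points above can be found by a constant number of scans of the crossing lists. A round inserts $O(N)$ crossings and deletes each crossing at most once, so it takes $O(N)$ time. There are at most $N$ rounds, which gives quadratic running time, as in [6].

## References

[1] E. Ackerman and B. Keszegh. The maximum size of adjacency-crossing graphs. arXiv:2309.06507, 2023.

[2] C. Binucci, E. Di Giacomo, W. Didimo, F. Montecchiani, M. Patrignani, A. Symvonis and I. G. Tollis. Fan-planarity: Properties and complexity. *Theoretical Computer Science* 589 (2015), 76–86.

[3] O. Cheong, H. Förster, J. Katheder, M. Pfister and L. Schlipf. Weakly and strongly fan-planar graphs. arXiv:2308.08966, 2023.

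[4] M. Kaufmann and T. Ueckerdt. The density of fan-planar graphs. arXiv:1403.6184v1, 2014. The journal version, *Electronic Journal of Combinatorics* 29(1) (2022), P1.29, uses a more restrictive definition.

[5] B. Klemz, K. Knorr, M. M. Reddy and F. Schröder. Simplifying non-simple fan-planar drawings. *Graph Drawing and Network Visualization (GD 2021)*. arXiv:2108.13345.

[6] B. Klemz, K. Knorr, M. M. Reddy and F. Schröder. Simplifying non-simple fan-planar drawings. *Journal of Graph Algorithms and Applications* 27(2) (2023), 147–172.

[7] M. M. Reddy. Doctoral thesis, ETH Zürich, 2023. doi:10.3929/ethz-b-000654918.
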